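\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{teo}{Theorem}[subsection]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{nota}[teo]{Notation}
\newtheorem{exa}[teo]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pint}[2]{\langle #1 , #2\rangle}
\newcommand{\EOE}{\hfill $\triangle$}
\newcommand{\pausa}{\medskip\noindent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{\bf The complexity of simulating a quantum measurement\\ by projective measurements
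\footnote{Keywords: POVM, projective simulability, state discrimination, unitary orbits, NP-completeness, property (T).}
\footnote{Mathematics subject classification (2020): 81P15, 68Q17, 15A60.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum measurement is projectively simulable if it is a convex combination of projective
measurements on the same space. Oszmaniec, Guerini, Wittek and Ac\'in asked for the complexity of
recognizing this property. We show that the weak membership problem is NP-complete. It remains so
for measurements with three outcomes, under the promise that the input is either simulable or
stays non-simulable after adding a fixed, dimension independent amount of white noise.
The same construction shows that the best probability of discriminating three states with a
projective measurement is NP-hard to approximate within an additive constant.
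In the last part of the work we allow a maximally mixed ancilla of arbitrary size, and we prove
that the optimal probability is then not computable. With two outcomes, all these problems are
solved by the spectral theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

A quantum measurement, or POVM, on $\C^d$ is a finite sequence of positive semidefinite matrices
whose sum is the identity. It is projective when these matrices are orthogonal projections. A
general measurement is implemented by coupling the system to an ancilla, whereas a projective one
needs no additional system. For this reason M. Oszmaniec, L. Guerini, P. Wittek and A. Ac\'in
\cite{OGWA} introduced the class of \emph{projectively simulable} measurements: those which can be
obtained from projective measurements by classical randomization and post-processing. They showed
that this class is the convex hull of the projective measurements. They also quantified the failure
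of simulability by the \emph{critical visibility} $t(M)\in[0,1]$, where $1-t(M)$ is the amount of
white noise that has to be added to $M$ in order to make it simulable.

For $d\le 3$, simulability is decided in \cite{OGWA} by a semidefinite program, and the complexity
of this decision in arbitrary dimension is one of the open problems which close that paper. Several
tests have been found since then. Cobucci et al.\ \cite{Cob} gave a semidefinite necessary condition
for every $d$. Brinster et al.\ \cite{Bri} showed that this condition is not sufficient, and
constructed a complete hierarchy of semidefinite programs, whose size is exponential in the level
(see also \cite{Li}). In the opposite direction, Kotowski and Oszmaniec \cite{KO} proved that
$t(M)\ge 0.02$ for every measurement. As far as we know, neither an efficient test nor a hardness
result has been published.

In this paper we answer the complexity question. We prove that there is an absolute constant $c>0$
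such that it is NP-complete to distinguish the simulable measurements with three outcomes from those
which lie at normalized Frobenius distance at least $c$ from every simulable measurement
(Theorem \ref{main}). In particular, it is NP-hard to distinguish $t(M)=1$ from $t(M)\le 1-c$.
The number of outcomes is optimal, because every measurement with two outcomes is simulable.
Our constant $c$ is very small, and we make no attempt to optimize it.

The closest earlier results concern other convex hulls. Weak membership is NP-hard for separable
states (Gurvits \cite{Gur}, Gharibian \cite{Gha}) and for mixed unitary channels (Lee and Watrous
\cite{LW}). In those papers the gap tends to zero with the dimension, and hardness is transferred
from an optimization problem by an oracle reduction. Here the gap is constant, and the measurement
is written down directly from a graph.

We also study the dual problem of maximizing a linear functional over the projective measurements.
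This amounts to finding the best projective measurement for discriminating three mixed states.
Over all measurements that task is a semidefinite program, and for two states it is solved by
Helstrom's formula \cite{Hel}. We show that the projective optimum is NP-hard to approximate within
an additive constant (Theorem \ref{discr}). The same is true when the ranks are prescribed, that is,
on a flag manifold. Lai, Lim and Tang \cite{LLT} proved that optimization on flag manifolds is
NP-hard in the presence of linear constraints, and Bri\"et, Regev and Saket \cite{BRS} proved
constant factor hardness for bilinear functions of unitary matrices. Our problem has no additional
constraints, and it is linear in the projections. As a consequence, it is NP-hard to approximate the
distance from a matrix to the unitary orbit of a normal matrix with three distinct eigenvalues.

A pure ancilla removes this difficulty, since by Naimark's theorem it gives access to all
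measurements. A maximally mixed ancilla has the opposite effect: if its dimension is unrestricted,
no algorithm approximates the optimal probability to a prescribed accuracy (Theorem \ref{undec}).
This is deduced from the theorem $\mathrm{MIP}^*=\mathrm{RE}$ \cite{JNVWY}. It is similar in spirit
to the linearization of Connes' embedding problem by Collins and Dykema \cite{CD}.

The proofs rest on two constructions. In the first one we fix two subspaces in oblique position,
and consider the projective measurements whose first two projections are supported in them. The
maximal ones are parametrized by a single projection $p$, and linear functionals of the measurement
produce quadratic functions of $p$. In the second one we encode a graph in such a quadratic function.
A constant gap requires that $p$ be forced to be almost diagonal by a bounded number of matrices of
bounded norm. We achieve this with a quantum expander obtained from a Cayley graph, as in Harrow
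\cite{Har}, together with a controlled shift. Constraints are imposed throughout by large penalty
terms, in the manner of the perturbative gadgets of Kempe, Kitaev and Regev \cite{KKR}.

Section 2 fixes the terminology and collects some elementary facts. The two constructions occupy
Sections 3 and 4. Section 5 contains the NP-hardness results, and Section 6 deals with the mixed
ancilla. We use three theorems from the literature, on property (T), on graph coloring and on
nonlocal games. They are stated in an appendix.

\section{Preliminaries and notation}

We write $\cM_d$ for the algebra of complex $d\times d$ matrices and $\ran X$ for the range of $X$.
The spectral norm is $\|X\|$, and the Frobenius norm is $\|X\|_2=(\tr X^*X)^{1/2}$. Projections are
always orthogonal, $p^\perp=I-p$ and $[X,Y]=XY-YX$. If $T$ is Hermitian and $p$ is a projection,
then $\|[T,p]\|_2^2=2\,\|p^\perp Tp\|_2^2$. The letter $K$ denotes an absolute constant, which may
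change from one occurrence to the next. Matrices given as input to an algorithm have entries in
$\mathbb Q+i\,\mathbb Q$, and are listed entry by entry.

\subsection{Measurements, and mixtures of projective measurements}

\begin{fed}
A {\bf measurement} on $\C^d$ is a triple $M=(M_1,M_2,M_3)$ of positive semidefinite matrices with
$M_1+M_2+M_3=I$. It is {\bf projective} if each $M_i$ is a projection. We denote by $\cP_d$ the set
of projective measurements and by $\cS_d$ its convex hull. The elements of $\cS_d$ are called
{\bf simulable}. We use the distance
\[
\dist(M,M')=\Big(\frac1d\sum_{i=1}^3\|M_i-M_i'\|_2^2\Big)^{1/2}.
\]
The {\bf critical visibility} $t(M)$ is the largest $t\in[0,1]$ such that the measurement with
entries $tM_i+(1-t)\frac{\tr M_i}{d}\,I$ is simulable. \EOE
\end{fed}

\begin{rem}\label{basic}
We shall need the following facts.
\begin{enumerate}
\item Since $\sum_i\|M_i-\frac{\tr M_i}{d}I\|_2^2\le\sum_i\tr M_i^2\le d$, we have
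$\dist(M,\cS_d)\le 1-t(M)$.
\item If $0\le b\le I$, then $b=\int_0^1\chi_{(t,1]}(b)\,dt$ is a convex combination of projections.
Hence every measurement with a zero entry is simulable.
\item If $0\le M_1,M_2\le\frac12 I$, then $M$ is the midpoint of $(2M_1,0,I-2M_1)$ and
$(0,2M_2,I-2M_2)$, so it is simulable. \EOE
\end{enumerate}
\end{rem}

\pausa
Given a Hermitian matrix $z$, let $\rho(z)$ be its spectral projection for the interval
$[\frac12,\infty)$.

\begin{lem}\label{round}
If $z$ is Hermitian and $p$ is a projection, then $\|p-\rho(z)\|_2\le 2\,\|p-z\|_2$.
\end{lem}
\begin{proof}
The identity $\|z-p\|_2^2=\|z\|_2^2+\tr\,(I-2z)p$ shows that $\rho(z)$ is a projection nearest to $z$.
Now apply the triangle inequality.
\end{proof}

\subsection{Linear functionals and state discrimination}

For a triple $X=(X_1,X_2,X_3)$ of Hermitian matrices in $\cM_d$ and $k\ge1$, we write
\[
\pint XM=\sum_{i=1}^3\tr X_iM_i\ ,\qquad \omega(X)=\max_{P\in\cP_d}\pint XP\ ,\qquad
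\omega_k(X)=\frac1k\,\omega(X\otimes I_k)\ ,
\]
where $X\otimes I_k=(X_i\otimes I_k)_{i=1}^3$. Thus $\pint XM\le\omega(X)$ for every $M\in\cS_d$.

\begin{fed}
An {\bf ensemble} is a triple $W$ of positive semidefinite matrices with $\sum_i\tr W_i=1$. It
describes a source which emits the state $W_i/\tr W_i$ with probability $\tr W_i$. The number
$\omega(W)$ is the best probability of guessing $i$ with a projective measurement. The number
$\omega_k(W)$ is the best probability when the projective measurement may also act on a maximally
mixed ancilla of dimension $k$. We put $\omega_\infty(W)=\sup_k\omega_k(W)$. \EOE
\end{fed}

\begin{rem}\label{ensemble}
Every functional can be turned into an ensemble with rational entries. Suppose that
$\|X_i\|\le\la$ with $\la\ge1$, and let $X'$ be a rational Hermitian triple with
$\|X_i'-X_i\|\le\zeta\le1$. Put $\Theta=\sum_i\tr(X_i'+2\la I)\le12\la d$ and
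$W_i=\Theta^{-1}(X_i'+2\la I)$. Then $W$ is an ensemble, and for every $P\in\cP_{dk}$
\begin{equation}\label{ens}
\Big|\,\frac{\Theta}{k}\,\pint{W\otimes I_k}{P}-2\la d-\frac1k\pint{X\otimes I_k}{P}\Big|\le\zeta d\ .
\end{equation}
In particular $|\,\Theta\,\omega_k(W)-2\la d-\omega_k(X)|\le\zeta d$ for every $k$. \EOE
\end{rem}

\section{On measurements supported in two subspaces}

The goal of this section is to reproduce a quadratic function of one projection by a linear
function of a projective measurement, with an error which is a small multiple of the dimension.

\subsection{A family of projective measurements}

\begin{nota}\label{two}
Fix a Hermitian matrix $D\in\cM_n$ with $\|D\|\le1$, and $0<\eps\le\frac1{10}$.
\begin{enumerate}
\item Let $C=\frac13(I+\eps D)$, so that $\frac14 I\le C\le\frac25 I$. Consider the isometries
from $\C^n$ into $\C^{2n}$
\[
V_1=\begin{pmatrix} I\\0\end{pmatrix}\ ,\qquad
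V_2=\begin{pmatrix} C\\ (I-C^2)^{1/2}\end{pmatrix}\ ,
\]
and the projections $Q_i=V_iV_i^*$. Note that $V_1^*V_2=C$.
\item For a projection $p\in\cM_n$, let $p^\sharp$ be the projection onto $(\ran Cp)^\perp$.
\item Since $p\,Cp^\sharp=0$, the projections $V_1pV_1^*$ and $V_2p^\sharp V_2^*$ are mutually
orthogonal. We denote by $P(p)\in\cP_{2n}$ the measurement which has them as its first two
entries. \EOE
\end{enumerate}
\end{nota}

\begin{exa}
If $n=1$, then $Q_1$ and $Q_2$ are the projections onto two non-orthogonal lines of $\C^2$, and the
family consists of $(Q_1,0,Q_1^\perp)$ and $(0,Q_2,Q_2^\perp)$. For general $n$ and $D=0$ we have
$p^\sharp=p^\perp$, so $P(p)$ is an affine function of $p$. The next lemma shows that a nonzero $D$
adds a quadratic term. \EOE
\end{exa}

\begin{lem}\label{taylor}
For every projection $p\in\cM_n$,
\[
\big\|\,p^\sharp-p^\perp+\eps\,(pDp^\perp+p^\perp Dp)\,\big\|\le3\,\eps^2 .
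\]
\end{lem}
\begin{proof}
Write $D=(D_{ij})$ in blocks with respect to $\C^n=\ran p\oplus\ran p^\perp$. The subspace
$\ran Cp$ is the graph of $Y=\eps D_{21}(I+\eps D_{11})^{-1}$, and
\[
\|Y\|\le\frac{\eps}{1-\eps}\ ,\qquad \|Y-\eps D_{21}\|\le\frac{\eps^2}{1-\eps}\ .
\]
Let $R=(I+Y^*Y)^{-1}$, so that $\|R\|\le1$ and $\|R-I\|\le\|Y\|^2$. By the formula for the projection
onto a graph,
\[
(I-p^\sharp)-p-\eps\,(pDp^\perp+p^\perp Dp)=
\begin{pmatrix} R-I & RY^*-\eps D_{12}\\ YR-\eps D_{21} & YRY^*\end{pmatrix}.
\]
The diagonal part has norm at most $\|Y\|^2$, and the off-diagonal part has norm at most
$\|Y\|^3+\eps^2/(1-\eps)$. For $\eps\le\frac1{10}$ the sum is less than $3\eps^2$.
\end{proof}

\pausa
If we penalize the part of $P_i$ which lies outside $\ran Q_i$, then the maximum of a functional
is almost attained on this family.

\begin{pro}\label{penalty}
Let $A,B\in\cM_n$ satisfy $0\le A,B\le2I$, let $\la>0$, and put
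\begin{equation}\label{defX}
X_1=V_1AV_1^*-\la\,Q_1^\perp\ ,\qquad X_2=V_2BV_2^*-\la\,Q_2^\perp\ ,\qquad X_3=0\ .
\end{equation}
Then $\pint X{P(p)}=\tr Ap+\tr Bp^\sharp$ for every projection $p\in\cM_n$, and
\[
\omega(X)\le\max_p\ \pint X{P(p)}+\frac{625\,n}{\la}\ .
\]
\end{pro}
\begin{proof}
The first assertion is immediate. Given $P\in\cP_{2n}$, let
\[
a=V_1^*P_1V_1\ ,\qquad b=V_2^*P_2V_2\ ,\qquad
\delta^2=\|Q_1^\perp P_1\|_2^2+\|Q_2^\perp P_2\|_2^2\ .
\]
Then $0\le a,b\le I$ and $\pint XP=\tr Aa+\tr Bb-\la\delta^2$. Take $p=\rho(a)$. We have
$a-a^2=V_1^*P_1Q_1^\perp P_1V_1$, and $\min(x,1-x)^2\le x-x^2$ for $x\in[0,1]$. Therefore
\[
\|a-p\|_2^2\le\tr(a-a^2)\le\delta^2 .
\]
Next we show that $b$ is almost supported in $\ran p^\sharp$. Since $P_1P_2=0$,
\[
a\,Cb=V_1^*P_1Q_1Q_2P_2V_2=-V_1^*\big(P_1Q_1^\perp Q_2P_2+P_1Q_2^\perp P_2\big)V_2\ .
\]
Hence $\|a\,Cb\|_2\le2\delta$ and $\|p\,Cb\|_2\le3\delta$. Let $r=I-p^\sharp$, the projection onto
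$\ran Cp$. Then $C^{-1}r=p\,C^{-1}r$. Taking adjoints and multiplying by $C$ gives
$r=rC^{-1}p\,C$, so that $\|rb\|_2\le\|C^{-1}\|\,\|p\,Cb\|_2\le12\,\delta$. It follows that
\[
\|b-p^\sharp b\,p^\sharp\|_2=\|rb+p^\sharp b\,r\|_2\le24\,\delta\ .
\]
Finally, $B\ge0$, $\ p^\sharp b\,p^\sharp\le p^\sharp$ and $\|A\|_2,\|B\|_2\le2\sqrt n$. Thus
\[
\pint XP\le\tr Ap+\tr Bp^\sharp+50\sqrt n\,\delta-\la\delta^2\le\pint X{P(p)}+\frac{625\,n}{\la}\ .\qedhere
\]
\end{proof}

\subsection{Quadratic potentials as linear functionals}

\begin{fed}
The {\bf potential} of a triple $(T,S,L)$ of Hermitian matrices in $\cM_n$ is the function
\[
q(p)=\|p^\perp Tp\|_2^2-\|p^\perp Sp\|_2^2+\tr Lp\ ,
\]
defined on the set of all projections $p\in\cM_n$. \EOE
\end{fed}

\begin{teo}\label{simul}
Suppose that $\|T\|,\|S\|\le\frac14$, $\ \|L\|\le1$ and $0<\eps\le\frac1{10}$. Let $X$ be given by
Eq.\ \eqref{defX}, with
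\[
D=S+T\ ,\qquad B=I+\tfrac12(S-T)\ ,\qquad A=B+\eps L\ ,\qquad \la=625\,\eps^{-2}\ .
\]
Then $\|X_i\|\le\la$, and
\begin{enumerate}
\item $|\pint X{P(p)}-\tr B-\eps\,q(p)|\le6\,\eps^2n$ \ for every projection $p$.
\item $|\,\omega(X)-\tr B-\eps\max q\,|\le7\,\eps^2n$.
\end{enumerate}
Moreover, the functional associated with $(T\otimes I_k,S\otimes I_k,L\otimes I_k)$ is $X\otimes I_k$.
\end{teo}
\begin{proof}
Clearly $\|D\|\le1$ and $0\le A,B\le2I$, which gives the bound on $\|X_i\|$. We have
\[
\tr B(pDp^\perp+p^\perp Dp)=\operatorname{Re}\,\tr\Big(\big(p^\perp(S-T)p\big)^*\,p^\perp(S+T)p\Big)
=\|p^\perp Sp\|_2^2-\|p^\perp Tp\|_2^2\ .
\]
Consequently
\[
\tr Ap+\tr B\big(p^\perp-\eps(pDp^\perp+p^\perp Dp)\big)=\tr B+\eps\,q(p)\ .
\]
Since $B\ge0$ and $\tr B\le2n$, item 1 follows from Lemma \ref{taylor}. Item 2 follows from item 1 and
Proposition \ref{penalty}. Each step of the construction commutes with tensoring by $I_k$.
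\end{proof}

\section{Maximization for a fixed graph}

Throughout this section $\Gamma$ is a simple graph with vertex set $\{1,\dots,\nu\}$ and adjacency
matrix $A_\Gamma=(a_{uv})$. Its degrees are bounded by an integer $\Delta\ge1$. We also fix an
integer $w\ge1$, which controls the accuracy. For a sequence $s=(s_v)_{v=1}^\nu$ of projections in
$\cM_k$, let
\begin{equation}\label{defh}
h(s)=\sum_{v}\tr s_v-\sum_{u,v}a_{uv}\tr s_us_v\ ,\qquad\text{and put}\qquad
\alpha_k(\Gamma)=\frac1{\nu k}\,\max_s h(s)\ .
\end{equation}
This is a penalized form of the projective packing number (see \cite{MRV}). For $k=1$, the sequence
$s$ is a set of vertices, and removing an endpoint of an edge inside this set increases $h$. Hence
$\nu\,\alpha_1(\Gamma)$ is the independence number of $\Gamma$.

\subsection{Projections which almost commute with eight permutations}

\begin{nota}\label{perm}
Let $\ell$ be the least prime such that $N=\ell^2+\ell+1\ge\max(\nu,w^4)$. Let $\Omega$ be the
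projective plane over the field with $\ell$ elements, which has $N$ points. Put $m=N\nu$, and identify
$\C^m=\C^\Omega\otimes\C^\nu$.
\begin{enumerate}
\item The group $SL_3(\Z)$ acts on $\Omega$. We denote by $\pi_1,\dots,\pi_6$ the permutation matrices
of its six elementary generators $I+e_ie_j^*$, $i\ne j$.
\item Let $\theta$ be the permutation matrix of an $N$-cycle of $\Omega$.
\item We define eight permutation matrices in $\cM_m$ by
\[
U_0=I\ ,\qquad U_j=\pi_j\otimes I_\nu\quad(1\le j\le6)\ ,\qquad U_7=\sum_{v=1}^\nu\theta^v\otimes e_ve_v^*\ .
\]
When we work on $\C^m\otimes\C^k$, we still write $U_j$ for $U_j\otimes I_k$.
\item For $s$ as in Eq.\ \eqref{defh}, let $\hat s=I_N\otimes\sum_ve_ve_v^*\otimes s_v$. This
projection commutes with every $U_j$. \EOE
\end{enumerate}
\end{nota}

\begin{lem}\label{rigid}
Let $p\in\cM_{mk}$ be a projection such that $\|[p,U_j]\|_2\le\delta$ for every $j$. Then there is a
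sequence $s$ of projections in $\cM_k$ such that
\[
\|p-\hat s\|_2\le K\big(\delta+w^{-2}\sqrt{mk}\,\big)\ .
\]
\end{lem}
\begin{proof}
The group $SL_3(\Z)$ acts on the Hilbert space $(\cM_{mk},\|\cdot\|_2)$ by conjugation on the factor
$\C^\Omega$, through a finite quotient. Let $x$ be the average of the orbit of $p$. Then
$0\le x\le I$, and $x$ is the orthogonal projection of $p$ onto the invariant vectors. By Theorem
\ref{T}, $\|p-x\|_2\le\kappa\,\delta$.

The elementary matrices generate $SL_3(\Z/\ell\Z)$, which is doubly transitive on $\Omega$. So the
commutant of $\pi_1,\dots,\pi_6$ is spanned by $I$ and the rank one projection $J$ onto the constant
vectors. Therefore $x=J^\perp\otimes y+J\otimes y'$, where $y,y'\in\cM_{\nu k}$ and $0\le y,y'\le I$.
This gives $\|x-I\otimes y\|_2\le\sqrt{\nu k}\le w^{-2}\sqrt{mk}$, and hence
\[
\|p-I\otimes y\|_2\le\beta:=\kappa\,\delta+w^{-2}\sqrt{mk}\ .
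\]
In particular $\|[I\otimes y,U_7]\|_2\le\delta+2\beta$.

Write $y=(y_{uv})$ with $y_{uv}\in\cM_k$, and let $y_0$ be its block diagonal part. The $(u,v)$ block
of $[I\otimes y,U_7]$ is $(\theta^v-\theta^u)\otimes y_{uv}$. As $\nu\le N$, we have
$\|\theta^v-\theta^u\|_2^2=2N$ for $u\ne v$. Thus
\[
2\,\|I\otimes(y-y_0)\|_2^2=\|[I\otimes y,U_7]\|_2^2\le(\delta+2\beta)^2 ,
\]
and so $\|p-I\otimes y_0\|_2\le\delta+3\beta$. Since $\rho(I\otimes y_0)=\hat s$ for
$s_v=\rho(y_{vv})$, Lemma \ref{round} finishes the proof.
\end{proof}

\subsection{The potential of a graph}

\begin{nota}\label{graphpot}
Let $n=10\,m$. We write the elements of $\cM_n$ as block matrices with entries in $\cM_m$, indexed
by $0,1,\dots,9$. Put
\[
F=\frac1\Delta\ I_N\otimes A_\Gamma\qquad\text{and}\qquad
H=\frac2{\Delta^2}\ I_N\otimes\diag(1-\deg v)_{v=1}^\nu\ ,
\]
so that $\|F\|\le1$ and $\|H\|\le2$. We define three real symmetric matrices in $\cM_n$.
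\begin{enumerate}
\item The nonzero blocks of $T'$ below the diagonal are
\[
T'_{8j}=w\,I\ ,\qquad T'_{9j}=w\,U_j\quad(0\le j\le7)\ ,\qquad T'_{98}=F\ ,
\]
and its diagonal blocks vanish. Note that $\|T'\|\le4w+1\le5w$.
\item $S'=w^3\diag(0,I,2I,\dots,9I)$.
\item The only nonzero block of $L'$ is $L'_{88}=H$.
\end{enumerate}
We denote by $q_k'$ the potential of $(T'\otimes I_k,S'\otimes I_k,L'\otimes I_k)$. Given $s$, let
$p_s$ be the block diagonal projection with blocks $\hat s^\perp$ at the positions $0,\dots,7$ and
$\hat s$ at the positions $8$ and $9$. \EOE
\end{nota}

\begin{pro}\label{maxq}
For every $k$ and every sequence $s$ of projections in $\cM_k$,
\begin{equation}\label{qps}
\frac{q_k'(p_s)}{mk}=16\,w^2+\frac2{\Delta^2}\cdot\frac{h(s)}{\nu k}\ .
\end{equation}
Moreover,
\[
0\ \le\ \frac{\max q_k'}{mk}-16\,w^2-\frac2{\Delta^2}\,\alpha_k(\Gamma)\ \le\ \frac K{w^2}\ .
\]
\end{pro}
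\begin{proof}
We omit the factors $I_k$. Suppose first that $p=\diag(p_0,\dots,p_9)$ is a block diagonal
projection. It commutes with $S'$, so
\[
q_k'(p)=\sum_{i>j}\|p_iT'_{ij}-T'_{ij}p_j\|_2^2+\tr Hp_8\ .
\]
Any two projections $e,f\in\cM_{mk}$ satisfy $\|e-f\|_2^2+\|e-f^\perp\|_2^2=mk$. Applying this
sixteen times we get
\begin{equation}\label{blocks}
q_k'(p)=16\,w^2mk-w^2\delta^2+g(p_8,p_9)\ ,
\end{equation}
where
\[
\delta^2=\sum_{j=0}^7\Big(\|p_8-p_j^\perp\|_2^2+\|p_9-U_jp_j^\perp U_j^*\|_2^2\Big)\ ,\qquad
g(p_8,p_9)=\|p_9F-Fp_8\|_2^2+\tr Hp_8\ .
\]
For $p=p_s$ we have $\delta=0$, and
\[
g(\hat s,\hat s)=\frac N{\Delta^2}\Big(\sum_{u,v}a_{uv}\|s_u-s_v\|_2^2+2\sum_v(1-\deg v)\tr s_v\Big)
=\frac{2N}{\Delta^2}\ h(s)\ .
\]
This proves Eq.\ \eqref{qps} and the lower bound.

\pausa
For a general block diagonal $p$, the terms with $j=0$ give $\|p_8-p_9\|_2\le2\delta$. Then, for every $j$,
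\[
\|p_8-U_jp_8U_j^*\|_2\le\|p_8-p_9\|_2+\|p_9-U_jp_j^\perp U_j^*\|_2+\|p_j^\perp-p_8\|_2\le4\,\delta\ .
\]
By Lemma \ref{rigid} there is $s$ such that both $p_8$ and $p_9$ lie within
$K(\delta+w^{-2}\sqrt{mk}\,)$ of $\hat s$. On projections, $g$ is $K\sqrt{mk}$-Lipschitz in each
variable for the Frobenius norm, because $\|F\|\le1$ and $\|H\|\le2$. So Eq.\ \eqref{blocks} yields
\begin{equation}\label{step1}
q_k'(p)\le q_k'(p_s)+K\sqrt{mk}\ \delta+\frac{Kmk}{w^2}-w^2\delta^2\le q_k'(p_s)+\frac{Kmk}{w^2}\ .
\end{equation}

\pausa
Finally, let $p$ be an arbitrary projection. Let $z$ be its block diagonal part, and put
$\beta=\|p^\perp S'p\|_2$. The $(i,j)$ block of $[S',p]$ is $w^3(i-j)p_{ij}$, whence
$w^6\|p-z\|_2^2\le2\beta^2$. By Lemma \ref{round}, the block diagonal projection $\tilde p=\rho(z)$
satisfies $\|p-\tilde p\|_2\le3\beta/w^3$. Since $\|T'\|\le5w$, the function
$p\mapsto\frac12\|[T',p]\|_2^2+\tr L'p$ is $Kw^2\sqrt{mk}$-Lipschitz on projections. Therefore
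\[
q_k'(p)\le q_k'(\tilde p)+\frac{K\sqrt{mk}}{w}\ \beta-\beta^2\le q_k'(\tilde p)+\frac{Kmk}{w^2}\ .
\]
The upper bound follows by applying Eq.\ \eqref{step1} to $\tilde p$.
\end{proof}

\pausa
We now rescale this potential, so that Theorem \ref{simul} can be applied to it.

\begin{nota}\label{final}
Let $\sigma=36\,w^3$ and $\eps=(w\sigma)^{-2}$. The matrices
\[
T=\sigma^{-1}T'\ ,\qquad S=\sigma^{-1}S'\ ,\qquad L=\sigma^{-2}L'
\]
satisfy the hypotheses of Theorem \ref{simul}, and their potential is $\sigma^{-2}q_1'$. From now on
$D,A,B,\la,V_1,V_2$ and $X=X(\Gamma,w)$ are the objects given by that theorem. The functional $X$
is real and acts in dimension $d=20\,m$. We read its values through the increasing affine function
\begin{equation}\label{Lambda}
\Lambda(x)=\frac{\Delta^2}{2}\Big(\frac{\sigma^2}{\eps\,m}\,(x-\tr B)-16\,w^2\Big)\ .
\end{equation}
A change of $\eps^2n$ in $x$ produces a change of $5\Delta^2/w^2$ in $\Lambda(x)$. \EOE
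\end{nota}

\begin{teo}\label{encode}
For every $k\ge1$,
\[
\big|\,\Lambda(\omega_k(X))-\alpha_k(\Gamma)\,\big|\le\frac{K\Delta^2}{w^2}\ .
\]
Also, if $s$ is an independent set of $\Gamma$, then
$\big|\,\Lambda(\pint X{P(p_s)})-|s|/\nu\,\big|\le K\Delta^2/w^2$.
\end{teo}
\begin{proof}
Apply item 2 of Theorem \ref{simul} to $X\otimes I_k$ and divide by $k$. This gives
\[
\Big|\,\omega_k(X)-\tr B-\frac{\eps\,m}{\sigma^2}\cdot\frac{\max q_k'}{mk}\,\Big|\le7\,\eps^2n\ ,
\]
and the first estimate follows from Proposition \ref{maxq}. The second one follows in the same way
from item 1 of Theorem \ref{simul} and Eq.\ \eqref{qps}.
\end{proof}

\section{Hardness for three outcomes}

In this section $G$ is a $5$-regular graph, and $\gamma>0$ is the constant of Theorem \ref{PCP}. We
say that $G$ is \emph{far from $3$-colorable} if every coloring of its vertices with three colors
leaves at least a fraction $\gamma$ of the edges monochromatic.

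\subsection{The measurement associated with a graph}

Let $\Gamma$ be the Cartesian product of $G$ with a triangle. Its vertices are the pairs $(x,i)$,
where $x$ is a vertex of $G$ and $i\in\Z/3\Z$. Two distinct vertices $(x,i)$ and $(y,j)$ are adjacent
if $x=y$, or if $i=j$ and $xy$ is an edge of $G$. We take $\Delta=7$.

\begin{lem}\label{color}
\begin{enumerate}
\item If $G$ is $3$-colorable, then the vertices of $\Gamma$ can be partitioned into three independent
sets of size $\nu/3$.
\item If $G$ is far from $3$-colorable, then $\alpha_1(\Gamma)\le\frac13-\frac\gamma6$.
\end{enumerate}
\end{lem}
\begin{proof}
Given a proper coloring $f$, take the graphs of the functions $f$, $f+1$ and $f+2$. Conversely, an
independent set of $\Gamma$ of size $(1-\beta)\nu/3$ is a proper coloring of all but a fraction
$\beta$ of the vertices of $G$. Since $G$ is regular, any extension of it leaves at most a fraction
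$2\beta$ of the edges monochromatic. So $\beta\ge\gamma/2$ in the second case.
\end{proof}

\pausa
The point of item 1 is that the average of the three corresponding projective measurements can be
computed up to $O(\eps^2)$ \emph{without knowing the coloring}. The next definition records this
average, with a small correction that absorbs the unknown terms.

\begin{fed}\label{defM}
With Notation \ref{final}, let $\bar p\in\cM_n$ be the block diagonal matrix with blocks $\frac23I$ at
the positions $0,\dots,7$ and $\frac13I$ at the positions $8$ and $9$. Let $\bar T$ be obtained from
$T$ by multiplying the blocks $(8,9)$ and $(9,8)$ by $\frac23$. Put
\[
\bar b=I-\bar p-\eps\,\bar T\qquad\text{and}\qquad\eta=6\,\eps^2 .
\]
We define $M=M(G,w)$ by
\[
M_1=(1-\eta)\,V_1\,\bar p\,V_1^*\ ,\qquad
M_2=V_2\Big((1-\eta)\,\bar b+\frac\eta2\,I\Big)V_2^*\ ,\qquad M_3=I-M_1-M_2\ .
\]
\EOE
\end{fed}

\begin{pro}\label{propM}
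The triple $M$ is a measurement on $\C^d$, and it has the following properties.
\begin{enumerate}
\item $\Lambda(\pint XM)\ge\frac13-K/w^2$, for every $G$.
\item If $G$ is $3$-colorable, then $M\in\cS_d$.
\end{enumerate}
\end{pro}
\begin{proof}
We have $\eps<10^{-3}$ and $\|\bar T\|\le5w/\sigma\le1$. Hence $0\le\bar p,\,\bar b\le\frac7{10}I$, and
$0\le M_i\le\frac7{10}Q_i$ for $i=1,2$. Since $\|Q_1+Q_2\|=1+\|C\|\le\frac75$, we get $M_3\ge0$.

\pausa
1. The diagonal blocks of $\bar T$ vanish, so $\tr\bar T=\tr S\bar T=0$. Therefore
\begin{align*}
x_0:=\tr A\bar p+\tr B\bar b&=\tr B+\eps\Big(\frac12\tr T\bar T+\tr L\bar p\Big)\\
&=\tr B+\frac{\eps}{\sigma^2}\Big(16\,w^2m+\frac23\,\|F\|_2^2+\frac13\tr H\Big)\ .
\end{align*}
Now $\|F\|_2^2=N\Delta^{-2}\sum_v\deg v$, so that $\frac23\|F\|_2^2+\frac13\tr H=\frac{2m}{3\Delta^2}$.
This means that $\Lambda(x_0)=\frac13$. As $x_0\le4n$,
\[
\pint XM=(1-\eta)\,x_0+\frac\eta2\tr B\ \ge\ x_0-24\,\eps^2n\ ,
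\]
and item 1 follows.

\pausa
2. Let $s^1,s^2,s^3$ be the independent sets of Lemma \ref{color}, and write $p^i=p_{s^i}$. Then
$\frac13\sum_ip^i=\bar p$. Each $p=p^i$ is a diagonal matrix. So $pDp^\perp+p^\perp Dp$ is obtained from
$D=S+T$ by keeping the entries $D_{xy}$ with $p_{xx}\ne p_{yy}$, and erasing the others.
The diagonal matrix $S$ is erased. The blocks $T_{8j}$ and $T_{9j}$ with $j\le7$ are kept entirely,
because $U_j$ does not move the vertex coordinate. A nonzero entry of $T_{98}$ corresponds to an edge
of $\Gamma$, whose endpoints lie in two different sets $s^i$; it is kept for exactly two values of
$i$. Hence the average of the three matrices is $\bar T$. By Lemma \ref{taylor},
\[
\frac13\sum_{i=1}^3(p^i)^\sharp=\bar b+Y\ ,\qquad\text{with}\quad Y=Y^*\quad\text{and}\quad\|Y\|\le3\eps^2=\frac\eta2\ .
\]
Then $b=\frac12I-\frac{1-\eta}{\eta}\,Y$ satisfies $0\le b\le I$, and
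\[
M=\frac{1-\eta}{3}\sum_{i=1}^3P(p^i)+\eta\,\big(0,\ V_2bV_2^*,\ I-V_2bV_2^*\big)\ .
\]
The last measurement is simulable by Remark \ref{basic}.
\end{proof}

\begin{teo}\label{main}
There is an absolute constant $c>0$ with the following property. Given a measurement $M$ with three
outcomes and real rational entries, it is NP-hard, under many-one reductions, to distinguish between
the cases
\begin{enumerate}
\item $M$ is simulable.
\item $\dist(M,\cS_d)\ge c$, and hence $t(M)\le1-c$.
\end{enumerate}
On the other hand, given a measurement $M$ and a rational $\delta>0$, the problem of distinguishing
$M\in\cS_d$ from $\dist(M,\cS_d)\ge\delta$ belongs to NP. Thus this promise problem is NP-complete.
\end{teo}
\begin{proof}
We reduce from the problem of Theorem \ref{PCP}. If $G$ is $3$-colorable, then $M=M(G,w)$ is
simulable for every $w$. If $G$ is far from $3$-colorable, then Theorem \ref{encode}, Lemma \ref{color}
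and Proposition \ref{propM} give
\[
\Lambda(\pint XM)-\Lambda(\omega(X))\ge\frac\gamma6-\frac K{w^2}\ .
\]
Fix $w$, independently of $G$, so that the right-hand side is at least $\gamma/12$. Now
$\sigma,\eps$ and $\la$ are absolute constants, and the slope of $\Lambda$ is an absolute constant
divided by $d$. So there is an absolute constant $c_1>0$ such that, for every $M'\in\cS_d$,
\[
c_1\,d\le\pint XM-\omega(X)\le\pint X{M-M'}\le\sqrt2\,\la\,d\ \dist(M,M')\ .
\]
Hence $\dist(M,\cS_d)\ge2c$, for a rational absolute constant $c\in(0,1)$.

\pausa
By Bertrand's postulate $d=O(\nu^2)$. The only irrational ingredient of $M$ is $(I-C^2)^{1/2}$.
Since $\|C\|\le\frac25$, it is approximated to any fixed accuracy, in the spectral norm, by a fixed
rational polynomial in $C$. So, with $\zeta=c/2$, we can compute in polynomial time real symmetric
rational matrices $\tilde M_1,\tilde M_2$ such that
\[
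\big\|\,\tilde M_i-(1-\zeta)M_i-\tfrac\zeta3\,I\,\big\|\le\tfrac\zeta6\ ,\qquad i=1,2\ .
\]
Put $\tilde M_3=I-\tilde M_1-\tilde M_2$. Then $\tilde M=(1-\zeta)M+\zeta M''$, where
$0\le M_1'',M_2''\le\frac12I$. By Remark \ref{basic}, $M''\in\cS_d$. Therefore $\tilde M$ is a
measurement, it is simulable whenever $M$ is, and $\dist(M,\tilde M)\le2\zeta=c$. The map
$G\mapsto\tilde M$ is the required reduction. The bound on the visibility is item 1 of Remark
\ref{basic}.

\pausa
For the last assertion, a certificate is a rational convex combination of projective measurements
with entries in $\mathbb Q+i\,\mathbb Q$, at distance less than $\delta$ from $M$. It can be checked
in polynomial time, and it does not exist if $\dist(M,\cS_d)\ge\delta$. If $M\in\cS_d$, then by
Carath\'eodory's theorem $M$ is a convex combination of at most $2d^2+1$ projective measurements.
Each one is the conjugate of a diagonal measurement by a unitary $U$. Multiplying $U$ by a scalar,
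we can assume that its spectrum is at angular distance at least $\pi/d$ from $-1$. Then
$U=(I-iY)(I+iY)^{-1}$, where $Y$ is Hermitian and $\|Y\|\le d$. This transform is $2$-Lipschitz and
preserves rationality. So rounding the matrices $Y$ and the weights to $O(\log(d/\delta))$ bits gives
a certificate of polynomial size.
\end{proof}

\begin{rem}
\begin{enumerate}
\item The theorem holds for any number $r\ge3$ of outcomes, with a constant independent of $r$.
Indeed, we can append zero entries to $M$ and to $X$. Since $X_3=0$, this does not change $\omega(X)$.
\item For three outcomes, the semidefinite program of \cite{Cob} has polynomial size, and so does each
fixed level of the hierarchy of \cite{Bri}. Unless $\mathrm P=\mathrm{NP}$, no relaxation which can be
evaluated in polynomial time approximates the critical visibility within $c/3$ in all
dimensions. \EOE
\end{enumerate}
\end{rem}

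\subsection{State discrimination and unitary orbits}

For $d$ divisible by $10$, let $\cP_d^{\,0}$ be the flag manifold formed by those $P\in\cP_d$ whose
entries have ranks $3d/10$, $d/5$ and $d/2$.

\begin{teo}\label{discr}
There is an absolute constant $c>0$ such that, given an ensemble $W$ with real rational entries, it is
NP-hard to approximate $\omega(W)$ with additive error $c$. The same holds for
$\max\{\pint WP:P\in\cP_d^{\,0}\}$.
\end{teo}
\begin{proof}
Let $X=X(\Gamma,w)$, with $\Gamma$ as above. If $G$ is $3$-colorable, take an independent set $s$ of size
$\nu/3$. The projection $p_s$ has rank $6m$ and $p_s^\sharp$ has rank $4m$. Hence
$P(p_s)\in\cP_d^{\,0}$, and $\Lambda(\pint X{P(p_s)})\ge\frac13-K/w^2$ by Theorem \ref{encode}. If $G$ is
far from $3$-colorable, the same theorem gives $\Lambda(\pint XP)\le\frac13-\frac\gamma6+K/w^2$ for
every $P\in\cP_d$.

Fix a large $w$. We obtain a number $x_1$, computable from $G$ in polynomial time, and an absolute
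constant $c_1\in(0,1)$ such that
\begin{equation}\label{gap}
\max_{P\in\cP_d^{\,0}}\pint XP\ge x_1\quad\text{in the first case}\ ,\qquad
\omega(X)\le x_1-c_1d\quad\text{in the second one}\ .
\end{equation}
Form the ensemble $W$ of Remark \ref{ensemble}, with $\zeta=c_1/4$. By Eq.\ \eqref{ens}, the two cases
are separated by a gap of at least $c_1d/(2\Theta)\ge c_1/(24\la)$, for both maxima.
\end{proof}

\pausa
The Frobenius distance from a matrix to the unitary orbit of a Hermitian matrix is found by
diagonalizing its real part. The distance between the orbits of two normal matrices is an assignment
problem, by the Hoffman--Wielandt theorem. Nothing similar is available when only one of the two
matrices is normal.

\begin{cor}
Let $Z_d$ be the diagonal matrix with eigenvalues $1$, $i$ and $0$, of multiplicities $3d/10$, $d/5$
and $d/2$. There is an absolute constant $c>0$ such that, given $Y\in\cM_d$ with $\|Y\|\le1$, it is
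NP-hard to approximate
\[
\min\Big\{\,\frac1d\,\|Y-UZ_dU^*\|_2^2\ :\ U\text{ unitary}\,\Big\}
\]
with additive error $c$.
\end{cor}
\begin{proof}
The orbit of $Z_d$ is $\{P_1+iP_2:P\in\cP_d^{\,0}\}$. For $Y=(X_1+iX_2)/(4\la)$ we have
$\|Y\|\le\frac12$ and
\[
\|Y-P_1-iP_2\|_2^2=\|Y\|_2^2+\frac d2-\frac1{2\la}\,\pint XP\ .
\]
Now use Eq.\ \eqref{gap}, after replacing $Y$ by a rational matrix within a small fixed spectral
distance.
\end{proof}

\section{Maximization with a maximally mixed ancilla}

So far we have used Theorem \ref{encode} only for $k=1$. Its estimate is uniform in $k$, so it also
relates $\omega_\infty$ with $\alpha_\infty(\Gamma)=\sup_k\alpha_k(\Gamma)$.

\subsection{The graph of a game}

We use the terminology of Subsection \ref{games}, and a variant of the game graph of \cite{MRV}. Given
a game with question set $\mathcal Q$, let $\Gamma$ be the graph whose vertices are the pairs $(x,a)$
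such that $(x,x,a,a)$ is not forbidden. Two distinct vertices $(x,a)$ and $(y,b)$ are adjacent if
$x=y$, or if one of the tuples $(x,y,a,b)$ and $(y,x,b,a)$ is forbidden.

\begin{lem}\label{gamegraph}
Suppose that $\Gamma$ has $\nu\ge1$ vertices. Then $\nu\,\alpha_\infty(\Gamma)\le|\mathcal Q|$.
Equality holds if the game has a perfect tracial strategy. If equality holds, then the entangled
value of the game is $1$.
\end{lem}
\begin{proof}
Let $s=(s_{x,a})$ be a sequence of projections in $\cM_k$, extended by zero to the pairs which are
not vertices. Put $z_x=\sum_as_{x,a}$. Then
\begin{equation}\label{clique}
\sum_{a\ne b}\tr s_{x,a}s_{x,b}=\tr(z_x^2-z_x)\ .
\end{equation}
Substituting in Eq.\ \eqref{defh}, we obtain
\[
h(s)=k\,|\mathcal Q|-\sum_x\|z_x-I\|_2^2-\sum\tr s_{x,a}s_{y,b}\ ,
\]
where the last sum runs over the ordered pairs of adjacent vertices with $x\ne y$. This proves the
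inequality. For a perfect tracial strategy, the projections indexed by non-vertices are zero and both
sums vanish, so equality holds.

Conversely, suppose that $h(s)/k\to|\mathcal Q|$ along a sequence of choices of $k$ and $s$. Then
$\frac1k\|z_x-I\|_2^2\to0$ for every $x$. Moreover $\frac1k\tr s_{x,a}s_{y,b}\to0$ for every forbidden
tuple; when $x=y$ and $a\ne b$ this follows from Eq.\ \eqref{clique}. Let $f_x=\max(z_x,1)^{-1/2}$, in
the sense of the functional calculus. The positive matrices $f_xs_{x,a}f_x$ have sum $\min(z_x,1)$.
Adding $I-\min(z_x,1)$ to one of them, we get positive matrices $E^x_a$ with $\sum_aE_a^x=I$ and
\[
\|E^x_a-s_{x,a}\|_2\le2\,\|I-f_x\|_2+\|I-\min(z_x,1)\|_2\le3\,\|z_x-I\|_2\ .
\]
Let the players measure $E^x_a$ and $(E^y_b)^T$ on a maximally entangled state of $\C^k\otimes\C^k$.
They answer $(a,b)$ with probability $\frac1k\tr E^x_aE^y_b$, which tends to $0$ for every forbidden
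tuple. So the entangled value is $1$.
\end{proof}

\subsection{The optimal probability is not computable}

\begin{teo}\label{undec}
There is no algorithm which, given an ensemble $W$ with real rational entries and a rational
$\delta>0$, computes $\omega_\infty(W)$ with error at most $\delta$.
\end{teo}
\begin{proof}
Suppose that such an algorithm exists. Given a graph $\Gamma$ and an integer $w$, take $\Delta=\nu$ and
$X=X(\Gamma,w)$. By Remark \ref{ensemble}, we can compute $\sup_k\omega_k(X)$ to any accuracy. By
Theorem \ref{encode},
\[
\big|\,\Lambda\big(\sup_k\omega_k(X)\big)-\alpha_\infty(\Gamma)\,\big|\le\frac{K\nu^2}{w^2}\ .
\]
An integer upper bound for $K$ can be built into the algorithm. Letting $w$ grow, we compute
$\alpha_\infty(\Gamma)$ to any accuracy.

Now take a Turing machine, the game assigned to it by Theorem \ref{MIP}, and the graph $\Gamma$ of this
game. If $\Gamma$ has no vertices, there is no perfect tracial strategy and the machine does not halt.
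Otherwise, by Lemma \ref{gamegraph}, the machine does not halt if and only if
$\nu\,\alpha_\infty(\Gamma)<|\mathcal Q|$. When this strict inequality holds, it is detected after
finitely many steps. Hence the set of machines which do not halt is recursively enumerable, which is
a contradiction.
\end{proof}

\begin{rem}
In contrast with Section 5, the accuracy in Theorem \ref{undec} is part of the input. For two states
the ancilla is useless, since by Remark \ref{basic} the optimum over all measurements with two outcomes
is already attained by a projective one. \EOE
\end{rem}

\appendix
\section{Spectral gap, colorings and games}

Here we state, in the form in which they were used, the three results on which the previous sections
depend.

\subsection{Property (T) and graph coloring}

The first one is Kazhdan's property (T) for $SL_3(\Z)$; see \cite[Chapters 1 and 4]{BHV}.

\begin{teo}\label{T}
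Let $g_1,\dots,g_6$ be the elementary matrices $I+e_ie_j^*$, $i\ne j$, of $SL_3(\Z)$. There is a constant
$\kappa$ such that, for every unitary representation $\pi$ of $SL_3(\Z)$ and every vector $\xi$, the
distance from $\xi$ to the subspace of invariant vectors is at most
$\kappa\,\max_j\|\pi(g_j)\xi-\xi\|$.
\end{teo}

\pausa
The second one is a consequence of the PCP theorem. The gap is due to Petrank \cite{Pet}, and the
version for regular graphs to Feige, Halld\'orsson, Kortsarz and Srinivasan \cite{FHKS}.

\begin{teo}\label{PCP}
There is $\gamma>0$ such that, given a $5$-regular graph $G$, it is NP-hard to distinguish between the
following cases:
\begin{enumerate}
\item $G$ is $3$-colorable.
\item Every coloring of $G$ with three colors leaves at least a fraction $\gamma$ of the edges
monochromatic.
\end{enumerate}
\end{teo}

\subsection{Nonlocal games}\label{games}

A game consists of a finite set $\mathcal Q$ of questions, a finite set of answers, a probability
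distribution on $\mathcal Q\times\mathcal Q$, and a rule which accepts or rejects the answers $(a,b)$ to
the questions $(x,y)$. We call a tuple $(x,y,a,b)$ {\bf forbidden} if $(x,y)$ has positive probability
and the rule rejects it. The {\bf entangled value} is the supremum of the acceptance probability over
all finite dimensional bipartite states and all local POVMs. A {\bf perfect tracial strategy} is a
family of projections $E^x_a\in\cM_k$, for some $k$, such that $\sum_aE^x_a=I$ for every $x$ and
$\tr E^x_aE^y_b=0$ for every forbidden tuple. The next result is due to Ji, Natarajan, Vidick, Wright
and Yuen \cite{JNVWY}; see also \cite{MNY} for the tracial formulation.

\begin{teo}\label{MIP}
There is an algorithm which assigns a game to each Turing machine, in such a way that:
\begin{enumerate}
\item If the machine halts, the game has a perfect tracial strategy.
\item If the machine does not halt, the entangled value of the game is at most $1/2$.
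\end{enumerate}
\end{teo}

\end{document}
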